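# A short proof that a contractible 3-manifold of nonnegative scalar curvature is diffeomorphic to $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a complete contractible 3-manifold with nonnegative scalar curvature is diffeomorphic to $\mathbb R^3$, and that an open handlebody with such a metric has genus at most one. Bounded geometry is not assumed. A capacity estimate shows that every compact set is enclosed by a sphere or a torus. In the contractible case, counting the sheets of a single least-area disc then replaces tori by spheres.

## 1. Introduction

Let $R$ denote scalar curvature.

**Theorem.** *Let $(M,g)$ be a complete connected Riemannian 3-manifold without boundary, with $R\ge0$.*

*(a) If $M$ is contractible, then $M$ is diffeomorphic to $\mathbb R^3$.*

*(b) If $M$ is the interior of a handlebody of genus $\gamma$, then $\gamma\le1$.*

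### Previous results

Parts (a) and (b) answer questions of J. Wang and Gromov, respectively. Chodosh, Lai and Xu [CLX] proved both under the assumption of bounded geometry, using maximal weak inverse mean curvature flow. Lott [Lo] proved (b) under an area growth condition. Yan and Zhu [YaZ] proved both with harmonic functions, assuming a lower Ricci bound and, in the nonparabolic case, decay of the Green function; see also [CF]. You and Zhang [YoZ] removed all extra hypotheses, so the theorem as stated above is theirs.

These proofs of (a) have two halves. The first exhausts $M$ by domains bounded by spheres or tori. The second quotes Wang's theorem [W] that contractible genus-one manifolds, such as the Whitehead manifold, have no complete metric with $R>0$.

### What is new

The contribution of this paper is a simpler proof of both halves.

**First half (Section 2).** We keep the idea of You and Zhang of combining Hadamard's variation with a lower bound for a boundary integral. We apply it to the capacity of a fixed compact set, instead of the Robin constant of a Green function. Capacity is always nonnegative, so the parabolic case needs no separate treatment, and no Evans potential or conformal change is required. The boundary estimate follows by adding a constant to the potential and applying the divergence theorem twice. This also removes the Morse exhaustion, the analysis at the pole, the study of critical levels and the Riccati comparison in [YoZ]. The pointwise identity used is Stern's [St], and the monotone quantity is the one of [AMO] and [MW].

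**Second half (Section 3).** We do not quote Wang's theorem. We keep his idea of comparing the number of sheets of a least-area disc with a bound on $\int R$. Wang passes to a limit lamination and proves a vanishing property for its leaves. We work with one compact disc and take no limit. Pogorelov's estimate [Po] bounds the intrinsic size of each connected piece of the disc inside a given compact set, and this already gives the contradiction.

### Results quoted

Section 2 uses only textbook analysis and topology. Section 3 also uses the following classical results.

* **Kazdan's deformation** [K]. A connected manifold with a complete metric satisfying $R\geq0$ and $\mathrm{Ric}\not\equiv0$ has a complete metric with $R>0$.
* **The loop theorem** [He]. If a closed connected two-sided surface $T$ in a 3-manifold $X$ is not $\pi_1$-injective, it has a *compressing disc*: an embedded disc $E\subset X$ with $E\cap T=\partial E$ noncontractible in $T$.
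* **Embedded least-area discs** (Meeks–Yau [MY]). Let $N$ be a compact Riemannian 3-manifold with strictly convex boundary. A smooth simple closed curve in $\partial N$ that is null-homotopic in $N$ bounds a smooth, properly embedded, least-area disc in $N$.
* **The Fiala–Hartman inequality** ([F], [Ha]; see [BC, §2.1]). In a complete Riemannian plane with Gauss curvature $K$, for almost every $t>0$,
$$\operatorname{length}\partial B(x,t)\le\int_0^t\Big(2\pi-\int_{B(x,\tau)}K\Big)d\tau. \tag{1}$$
* **The Poincaré conjecture** (Perelman; see [MT]). A closed simply connected 3-manifold is diffeomorphic to $S^3$. As in the earlier proofs, it serves only to recognize 3-balls.

### Conventions

Homology and cohomology have $\mathbb Z/2$ coefficients. Surfaces are smooth and embedded. If $M$ is connected and noncompact with $H_2(M)=0$, each closed connected surface $\Sigma\subset M$ bounds a unique compact domain $N_\Sigma$. We say that $\Sigma$ *encloses* a set $Z$ if $Z\subset\operatorname{int}N_\Sigma$.

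## 2. Every compact set is enclosed by a sphere or a torus

In this section $H$ and $K$ denote the mean curvature and Gauss curvature of level surfaces.

**Lemma 1.** *Let $A$ be a compact Riemannian 3-manifold with $R\ge0$. Let $v:A\to[0,1]$ be a smooth harmonic function with $\partial A=\{v=0\}\cup\{v=1\}$ and $\nabla v\ne0$ on $\partial A$. Suppose that $\chi(\{v=t\})\le-2$ for every regular value $t\in(0,1)$, and that $\int_{\{v=1\}}|H||\nabla v|\le b$. Then*
$$\int_{\{v=0\}}|\nabla v|^2\ge2\pi\delta^2,\qquad\text{where }\delta=\frac{\pi}{b+4\pi}.$$

*Proof.* Put
$$u=v+\delta,\qquad \Sigma_t=\{u=t\},\qquad f=\frac{|\nabla u|}{u}.$$
Where $\nabla u\neq0$, put $\nu=\nabla u/|\nabla u|$ and $X=\nabla f/u$. Since $u$ is harmonic, $\nabla^2u(\nu,\nu)=-H|\nabla u|$.

*Step 1: a pointwise inequality.* At a regular point, Bochner's formula and the Gauss equation read
$$|\nabla u|\,\Delta|\nabla u|=|\nabla^2u|^2-\big|\nabla|\nabla u|\big|^2+\mathrm{Ric}(\nabla u,\nabla u),$$
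$$2\,\mathrm{Ric}(\nabla u,\nabla u)=(R-2K)|\nabla u|^2+2\big|\nabla|\nabla u|\big|^2-|\nabla^2u|^2.$$
As $\nabla^2u$ is trace-free, $|\nabla^2u|^2\ge\frac32\nabla^2u(\nu,\nu)^2$. Hence
$$\frac{\Delta|\nabla u|}{|\nabla u|}=\frac{|\nabla^2u|^2}{2|\nabla u|^2}+\frac R2-K\ge\frac34H^2-K.$$
For any smooth function $p$,
$$\operatorname{div}\Big(\frac1u\nabla\frac pu\Big)=\frac{\Delta p}{u^2}-\frac{3\langle\nabla p,\nabla u\rangle}{u^3}+\frac{3p|\nabla u|^2}{u^4}. \tag{2}$$
Taking $p=|\nabla u|$ gives, at regular points,
$$\frac{u^2\operatorname{div}X}{|\nabla u|}\ge\frac34H^2-K+3Hf+3f^2=3\Big(\frac H2+f\Big)^2-K\ge-K. \tag{3}$$

*Step 2: first integration.* For a regular value $t$, let $Q(t)=\int_{\Sigma_t}\langle X,\nu\rangle$. To integrate across critical points, take $p=(|\nabla u|^2+\varepsilon)^{1/2}$ in (2). Then $|\nabla p|\le|\nabla^2u|$, so Bochner's formula gives $p\Delta p\ge\mathrm{Ric}(\nabla u,\nabla u)$. Thus (2) is at least $-C|\nabla u|$ on all of $A$, with $C$ independent of $\varepsilon$. In particular it is nonnegative on the critical set.

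Apply the divergence theorem on $\{u\ge t\}$, discard the critical set, and let $\varepsilon\to0$ using Fatou's lemma. This gives
$$Q(1+\delta)-Q(t)\ge\int_{\{u\geq t,\ \nabla u\ne0\}}\operatorname{div}X.$$
The integrand is bounded below, so the coarea formula applies. By Sard's theorem, (3) and Gauss–Bonnet,
$$Q(1+\delta)-Q(t)\ge\int_t^{1+\delta}\frac{-2\pi\chi(\Sigma_\tau)}{\tau^2}\,d\tau\ge\frac{4\pi}t-4\pi.$$
Also $\partial_\nu f=-Hf-f^2\le|H|f$, so $Q(1+\delta)\le b$. Therefore, for regular $t\in(\delta,2\delta)$,
$$\int_{\Sigma_t}\partial_\nu f=tQ(t)\le(b+4\pi)t-4\pi\le-2\pi.$$

*Step 3: second integration.* The Lipschitz vector field $f\nabla u$ has divergence $\langle\nabla f,\nabla u\rangle$. So for regular $t\in(\delta,2\delta)$,
$$\frac1t\int_{\Sigma_t}|\nabla u|^2-\frac1\delta\int_{\Sigma_\delta}|\nabla u|^2=\int_\delta^t\Big(\int_{\Sigma_\tau}\partial_\nu f\Big)d\tau\le-2\pi(t-\delta).$$
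Drop the first term and let $t\to2\delta$. ∎

**Proposition 2.** *Let $M$ be a complete, connected, noncompact, orientable 3-manifold with $H_2(M)=0$ and with $R\ge0$ outside a compact set. Then every compact set $Z\subset M$ is enclosed by a sphere or a torus.*

*Proof.* Suppose that every surface enclosing $Z$ has genus at least two. Enlarge $Z$ so that it is connected and $R\ge0$ outside it. We show that a capacity decreases at a definite rate forever, which is impossible.

*Step 1: the capacity.* By completeness, smoothing and rescaling a distance function gives a smooth function $\rho$ with $|\nabla\rho|\le1$ and $\rho\to+\infty$ at infinity. Subtract a constant so that $0$ is a regular value and $\rho<0$ on $Z$.

For $s\ge0$, take the component of $\{\rho\le s\}$ containing $Z$, and add all bounded components of its complement. Call the result $\Omega_s$. These sets increase with $s$. If $s$ is a regular value, $\Omega_s$ is a compact connected smooth domain with $\rho=s$ on its boundary. Since $|\nabla\rho|\le1$, its $\varepsilon$-neighbourhood lies in $\Omega_{s+\varepsilon}$.

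For $s\ge1$ define
$$\operatorname{cap}(s)=\inf\Big\{\int_M|\nabla\varphi|^2:\ \varphi\text{ Lipschitz},\ \varphi=1\text{ on }\Omega_0,\ \varphi=0\text{ outside }\Omega_s\Big\}.$$
This function is finite, nonnegative and nonincreasing.

Fix a regular value $s>1$ and put $A=\Omega_s\setminus\operatorname{int}\Omega_0$. The infimum is attained by the harmonic function $v$ on $A$ with $v=1$ on $\partial\Omega_0$ and $v=0$ on $\partial\Omega_s$. Each component of $A$ meets both boundaries, because $\Omega_s$ is connected and $M\setminus\Omega_0$ has no bounded component. By the maximum principle and Hopf's lemma, $0<v<1$ in the interior and $\nabla v\ne0$ on $\partial A$. Green's formula gives $\int_{\partial\Omega_0}|\nabla v|=\operatorname{cap}(s)$. Hence
$$\int_{\partial\Omega_0}|H||\nabla v|\le b:=\operatorname{cap}(1)\max_{\partial\Omega_0}|H|,$$
and $b$ does not depend on $s$.

*Step 2: the level sets.* Let $t\in(0,1)$ be a regular value of $v$, and let $\Sigma$ be a component of the nonempty surface $\{v=t\}$. The components of $M\setminus\Omega_s$ are unbounded and miss $\Sigma$, so $N_\Sigma\subset\Omega_s$. As $\Omega_0$ is connected, either $\Sigma$ encloses $\Omega_0$ or $N_\Sigma\subset A$. In the second case $v\equiv t$ on $N_\Sigma$ by the maximum principle, contradicting regularity.

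So every such $\Sigma$ encloses $Z$ and has genus at least two. Thus $\chi(\{v=t\})\le-2$, and Lemma 1 gives
$$I:=\int_{\partial\Omega_s}|\nabla v|^2\ge2\pi\delta^2,$$
with $\delta>0$ independent of $s$.

*Step 3: Hadamard's variation.* Choose a smooth function $\zeta$ on $A$ with $\zeta=0$ on $\partial\Omega_0$ and $\zeta=|\nabla v|$ on $\partial\Omega_s$. For small $\varepsilon>0$, define a competitor $\varphi$ for $\operatorname{cap}(s+\varepsilon)$ as follows:

* $\varphi=1$ on $\Omega_0$, and $\varphi=v+\varepsilon\zeta$ on $A$;
* $\varphi=(\varepsilon-r)\zeta(y)$ at distance $r\le\varepsilon$ along the outer normal geodesic from $y\in\partial\Omega_s$;
* $\varphi=0$ elsewhere.

By Green's formula its energy on $A$ is $\operatorname{cap}(s)-2\varepsilon I+O(\varepsilon^2)$. Its energy on the collar is $\varepsilon I+O(\varepsilon^2)$. Hence
$$\operatorname{cap}(s+\varepsilon)\le\operatorname{cap}(s)-\varepsilon I+O(\varepsilon^2).$$

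Almost every $s$ is both a regular value of $\rho$ and a point of differentiability of the monotone function $\operatorname{cap}$. So $\operatorname{cap}'\le-2\pi\delta^2$ almost everywhere. Since $\operatorname{cap}$ is nonincreasing,
$$0\le\operatorname{cap}(s)\le\operatorname{cap}(1)+\int_1^s\operatorname{cap}'\le\operatorname{cap}(1)-2\pi\delta^2(s-1).$$
This is false for large $s$. ∎

**Proof of Theorem (b).** We may assume $M$ is orientable, since otherwise its orientation cover is an open handlebody of genus $2\gamma-1$. Then $M$ embeds in $S^3$ and deformation retracts onto a wedge $Z$ of $\gamma$ circles. By Proposition 2, a sphere or torus $\Sigma$ encloses $Z$. The map $H_1(N_\Sigma)\to H_1(M)$ is onto, so $\dim H_1(N_\Sigma)\ge\gamma$. By Mayer–Vietoris,
$$H_1(\Sigma)\cong H_1(N_\Sigma)\oplus H_1(S^3\setminus\operatorname{int}N_\Sigma),$$
and the summands have equal dimension by Alexander duality. Hence $2\gamma\le\dim H_1(\Sigma)\le2$. ∎

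This proof of (b) needs $R\ge0$ only outside a compact set.

## 3. From tori to spheres

From now on $M$ is contractible, hence noncompact and orientable.

### 3.1. A disc with many sheets

In this subsection, $Z\subset M$ is a compact set that is **not enclosed by any sphere**. Call a loop in $M\setminus Z$ *essential* if it is not null-homotopic in $M\setminus Z$. We use the following observation repeatedly.

> $(*)$ A compact connected planar surface with boundary in $M\setminus Z$ and exactly one essential boundary circle must meet $Z$.

Otherwise, capping off the other boundary circles in $M\setminus Z$ would contract the essential one.

**Lemma 3.** *A torus $T$ enclosing $Z$ is $\pi_1$-injective in $M\setminus Z$. In particular, an inessential embedded circle on $T$ bounds a disc in $T$.*

*Proof.* Otherwise $T$ has a compressing disc in $M\setminus Z$. Surgery along it gives a sphere homologous to $T$ in $M\setminus Z$. A closed connected surface missing a point $z$ encloses $z$ exactly when it is nonzero in $H_2(M\setminus\{z\})$. So the sphere encloses every point of $Z$, a contradiction. ∎

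The next lemma is a form of the classical growth of the geometric index for nested solid tori (compare [Sch] and [W]).

**Lemma 4.** *Let $k\geq1$, and let $T_0,\dots,T_k$ be tori enclosing $Z$. Put $N_i=N_{T_i}$. Suppose that, for each $i<k$, we have $N_i\subset\operatorname{int}N_{i+1}$ and the inclusion $N_i\to N_{i+1}$ is null-homotopic. Let $D$ be an embedded disc, transverse to the tori, whose boundary is essential and lies outside $N_k$.*

*Then some component $P$ of $D\cap N_k$ contains $2^k$ distinct components of $D\cap\operatorname{int}N_0$ that meet $Z$.*

*Proof.* Put $W_i=M\setminus\operatorname{int}N_i$. For a circle $c\subset D$, let $D_c\subset D$ be the disc it bounds.

*Step 1: the essential circles of $D\cap T_i$ all represent the same nonzero class in $H_1(W_i)$.*

Such circles exist, by $(*)$ applied to the component of $D\cap W_i$ containing $\partial D$. Let $c_i$ be innermost in $D$ among them. Cut $D_{c_i}$ along $T_i$, and let $P_i$ be the piece containing $c_i$. Its other boundary circles are inessential. By $(*)$ it meets $Z$, so it is a component of $D\cap N_i$.

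By Lemma 3, those other circles bound discs in $T_i$. Hence $[c_i]=0$ in $H_1(N_i)$. But $[c_i]\ne0$ in $H_1(T_i)$, since $c_i$ is a noncontractible simple curve on a torus. As $H_2(M)=0$, the Mayer–Vietoris map $H_1(T_i)\to H_1(N_i)\oplus H_1(W_i)$ is injective. So $[c_i]\ne0$ in $H_1(W_i)$. The other essential circles of $D\cap T_i$ are disjoint from $c_i$, hence parallel to it on $T_i$.

*Step 2: the map $H_1(W_{i+1})\to H_1(W_i)$ is zero.*

Contractibility and duality give isomorphisms
$$H_1(W_i)\cong H_2(M,M\setminus N_i)\cong H^1(N_i),$$
natural under inclusions. They identify this map with the restriction $H^1(N_{i+1})\to H^1(N_i)$, which is zero by hypothesis.

*Step 3: doubling.*

Put $P=P_k$. Let $i<k$, and let $c$ be an essential circle of $P\cap T_{i+1}$. Let $S$ be the component of $P\cap D_c\cap W_i$ containing $c$. Its boundary consists of $c$, some inessential circles on $T_i$ or $T_k$, and some number $n$ of essential circles on $T_i$.

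Since $S$ misses $Z$, $(*)$ gives $n\geq1$. In $H_1(W_i)$ we have $[\partial S]=0$. The class of $c$ vanishes there by Step 2, and the inessential circles vanish by Lemma 3. So $n$ is even by Step 1, and thus $n\ge2$. These $n$ circles bound different holes of $S$. Hence $P\cap T_i$ contains two essential circles that bound disjoint subdiscs of $D_c$.

Starting from $c_k$ and repeating, we find $2^k$ essential circles $c\subset P\cap T_0$ with pairwise disjoint discs $D_c$. For each of them, $c$ is the only essential boundary circle of $P\cap D_c$. By $(*)$, each $P\cap D_c$ contains a point of $Z$. These points are separated in $D$ by circles on $T_0$, so they lie in distinct components of $D\cap\operatorname{int}N_0$. Each of these components lies in $P$. ∎

### 3.2. Two estimates for minimal discs

For a compact disc $D\subset M$, let $B(x,r)$ denote the open **intrinsic** ball in $D$. Call this ball *stable* if its closure misses $\partial D$ and it is a stable minimal surface. Both estimates below are standard; the first goes back to Pogorelov [Po] (see also [CM], [BC]).

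**Lemma 5.** *Suppose $M$ is complete with $R>0$.*

*(i) If $B(x,2r)$ is stable, then $\int_{B(x,r)}R\le16\pi$.*

*(ii) For each compact $Y\subset M$ there is $\kappa(Y)>0$, independent of $D$, such that $\int_{B(x,1)}R\ge\kappa(Y)$ whenever $x\in D\cap Y$ and $B(x,1)$ is stable.*

*Proof.* Let $d$ be the intrinsic distance from $x$, and let $a(t)$ be the area of $B(x,t)$.

(i) Let $K$ be the Gauss curvature of $D$. Put $L=2r$ and $\varphi=\max(1-d/L,0)$. Extend $D$ abstractly to a complete plane and integrate (1) over $0<t<L$:
$$a(L)\le\pi L^2-\frac12\int_{B(x,L)}K\,(L-d)^2.$$
Since $\int|\nabla\varphi|^2=a(L)/L^2$, this says $\int(2|\nabla\varphi|^2+K\varphi^2)\le2\pi$.

Let $\nu$ be a unit normal and $\mathrm{II}$ the second fundamental form. As in [SY], the Gauss equation gives $\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2\ge\frac12R-K$ on a minimal surface. So stability yields
$$\frac12\int R\varphi^2\le\int\big(|\nabla\varphi|^2+K\varphi^2\big)\le2\pi.$$
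Finally, $\varphi\ge\frac12$ on $B(x,r)$.

(ii) This is the usual monotonicity argument. Let $\varrho$ be the distance from $x$ in $M$. By minimality there are $r_0\in(0,1)$ and $C$, depending only on $Y$ and the metric, such that $\Delta_D\varrho^2\ge4-C\varrho^2$ on $B(x,r_0)$. Since $\varrho\le d$, integration over $B(x,t)$ gives
$$(4-Ct^2)\,a(t)\le2t\,a'(t)\qquad\text{for almost every }t<r_0.$$
So $e^{Ct^2/4}a(t)/t^2$ is nondecreasing, and it tends to $\pi$ as $t\to0$. This bounds $a(1)$ from below. Also $R$ has a positive minimum on the closed unit neighbourhood of $Y$. ∎

### 3.3. Proof of Theorem (a)

If $\mathrm{Ric}\equiv0$, then $M$ is flat, complete and simply connected, so it is $\mathbb R^3$. Otherwise, by Kazdan's deformation, we may assume $R>0$.

We claim that every compact set is enclosed by a sphere. Suppose that some compact set $Z$ is not. By Proposition 2, every compact set containing $Z$ is then enclosed by a torus.

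*The tori.* Choose $k\geq1$ with
$$2^k\kappa(Z)>16\pi.$$
Let $T_0$ be a torus enclosing the closed unit neighbourhood of $Z$. For $i<k$, let $T_{i+1}$ be a torus enclosing the image of a null-homotopy of $N_i=N_{T_i}$ in $M$. Let $Y$ be a compact neighbourhood of $N_k$, and choose an integer $m$ with
$$m\,\kappa(Y)>16\pi.$$
Let $Y'$ be the closed $4m$-neighbourhood of $Y$, and let $T$ be a torus enclosing $Y'$.

*The disc.* Since $M$ is simply connected, $T$ has a compressing disc in $M$. Its boundary $\Gamma$ is essential by Lemma 3. So this disc meets $Z$, and therefore lies in $N_T$.

Change the metric in a collar of $T$ disjoint from $Y'$ so that $N_T$ has strictly convex boundary. By Meeks–Yau, $\Gamma$ bounds an embedded least-area disc $D\subset N_T$ for the changed metric. The metric is unchanged near $Y'$. Hence, in the original metric, every ball $B(x,r)$ with $x\in D\cap Y$ and $r\le4m$ is stable.

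Move $T_0,\dots,T_k$ by a small ambient isotopy to make them transverse to $D$; this preserves the properties above. Let $P\subset D\cap Y$ be the component given by Lemma 4, and fix $x\in P$. By Lemma 5(i),
$$\int_{B(x,2m)}R\le16\pi. \tag{4}$$

*The contradiction.* First, $P\subset B(x,2m)$. Otherwise the connected set $P$ would contain points at intrinsic distances $1,3,\dots,2m-1$ from $x$. Their $m$ unit balls are disjoint and lie in $B(x,2m)$. By Lemma 5(ii) they would contribute at least $m\,\kappa(Y)>16\pi$ to (4).

Next, $P$ contains $2^k$ distinct components of $D\cap\operatorname{int}N_0$ that meet $Z$. By the choice of $T_0$, each contains an intrinsic unit ball centred in $Z$. So Lemma 5(ii) gives
$$\int_{B(x,2m)}R\ge\int_PR\ge2^k\kappa(Z)>16\pi.$$
This contradicts (4) and proves the claim.

*Conclusion.* By the claim, $M$ is the union of compact domains $V_j\subset\operatorname{int}V_{j+1}$ bounded by spheres. Each $V_j$ is simply connected by van Kampen's theorem, hence a smooth 3-ball by the Poincaré conjecture. Smooth embeddings of a ball are unique up to isotopy and reflection, so $V_{j+1}\setminus\operatorname{int}V_j\cong S^2\times[0,1]$. Gluing these shells shows that $M$ is diffeomorphic to $\mathbb R^3$. ∎
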